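# Sylvester's vanishing problem for $d$-regular graphs is $\mathsf{C_=P}$-complete when $d$ is at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sylvester attached an invariant of binary forms to every regular graph. The problem of telling from the graph whether this invariant is zero goes back to him and to Petersen. For valence at most three there is a simple answer. We show that for every fixed valence $d\ge4$ the problem is $\mathsf{C_=P}$-complete, even for connected simple graphs. It therefore has no efficiently checkable criterion unless the polynomial hierarchy collapses. Behind this is a universality theorem: up to a constant and a power of one fixed invariant, every rational invariant of the binary form of degree $d$ comes from a single graph. We also answer a question of Bürgisser and Ikenmeyer on highest weight vectors.

**Contents**

1. Introduction
2. Graphs with ports as a graphical algebra
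3. An analysis of the networks built from one tensor
4. Proof of Main Theorem
5. Two applications

## 1. Introduction

We study the polynomials that Sylvester [Sy] attached to graphs in 1878. For a directed graph $\Gamma$ on vertices $1,\dots,n$, possibly with multiple edges, put
$$X_\Gamma=\prod_{\text{edges } i\to j}(x_i-x_j),\qquad S_\Gamma=\sum_{\sigma\in\mathfrak S_n}X_\Gamma(x_{\sigma(1)},\dots,x_{\sigma(n)}).$$
Think of the $x_i$ as the roots of a binary form of degree $n$. As $\Gamma$ runs over the $d$-regular graphs, the *symmetrized graph monomials* $S_\Gamma$ span the invariants of degree $d$ of this form. The sum defining $S_\Gamma$ may cancel completely, however, and whether it does depends only on the undirected graph. For which graphs is $S_\Gamma\neq0$?

Sylvester and Petersen both considered this problem, and Petersen found a sufficient condition for vanishing. Sabidussi [Sa] gives the history, and a reformulation in terms of orientations and automorphisms. Mulay [M] proves a sufficient condition for non-vanishing. He records the problem of finding a useful criterion, and observes that Sabidussi's is no easier to check than expanding $S_\Gamma$.

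We determine the complexity of the problem for every valence. For a Boolean circuit $g$ with inputs $y_1,\dots,y_m$, let
$$N(g)=\sum_{y\in\{0,1\}^m}(-1)^{y_1}g(y).$$
The class $\mathsf{C_=P}$ consists of the problems that reduce to deciding whether $N(g)=0$, and $\mathsf{PP}$ of those that reduce to deciding whether $N(g)\ge0$ (see [FFK]). All reductions are polynomial-time many-one reductions, and graphs are given by listing their edges.

**1.1.** *Main Theorem. —*

*(a) Let $1\le d\le3$. A $d$-regular graph $\Gamma$ has $S_\Gamma\ne0$ if and only if each of its components is bipartite and has an even number of edges.*

*(b) Fix $d\ge4$. Deciding whether $S_\Gamma=0$ for a connected simple $d$-regular graph $\Gamma$ is $\mathsf{C_=P}$-complete. So is the same problem for arbitrary graphs.*

Part (a) is elementary, and we claim no novelty for it.

To interpret (b), suppose that vanishing or non-vanishing could be decided in a level $\Sigma_j^p$ of the polynomial hierarchy $\mathsf{PH}$. Toda's theorem [T] says that $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$, and $\mathsf P^{\#\mathsf P}\subseteq \mathsf{NP}^{\mathsf{C_=P}}$ by guessing the oracle answers and checking them. Hence $\mathsf{PH}=\Sigma^p_{j+1}$. Barring this collapse, neither property is equivalent to the existence of a colouring, an orientation, an automorphism, or any other structure that can be checked in polynomial time. In this sense Sylvester's problem has a negative solution.

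The Main Theorem reflects an algebraic fact that does not involve complexity. If $\Gamma$ is $d$-regular, expand $X_\Gamma$ and replace each monomial $x_1^{j_1}\cdots x_n^{j_n}$ by $a_{j_1}\cdots a_{j_n}$. The result $U_\Gamma$ is an invariant of degree $n$ of the form
$$f=\sum_j\binom dj a_jY^{d-j}Z^j.$$
It is a single bracket monomial of the classical symbolic method. The substitution is injective on symmetric polynomials and sends $S_\Gamma$ to $n!\,U_\Gamma$ (Hermite reciprocity). In particular,
$$S_\Gamma=0\iff U_\Gamma=0.$$
Every homogeneous invariant of $f$ is a linear combination of the $U_\Gamma$. We show that one term is essentially enough.

**1.2.** *Theorem (universality). — For each $d\ge4$ there is a nonzero invariant $\Theta$ of $f$ with the following property. For every homogeneous invariant $I\in\mathbb Q[a_0,\dots,a_d]$ there is a connected simple $d$-regular graph $\Gamma$ such that*
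$$U_\Gamma=c\,\Theta^r I$$
*for some $c\in\mathbb Q^\times$ and $r\geq0$. For $d$ even, one may take $\Theta$ to be the catalecticant $\det(a_{i+j})_{0\le i,j\le d/2}$.*

*Moreover, if $I'\ne0$ is another such invariant of the same degree, then $I/I'=U_\Gamma/U_{\Gamma'}$ for some connected simple $d$-regular graphs $\Gamma,\Gamma'$ that differ in two edges.*

Some factor like $\Theta^r$ is needed, since there are only finitely many graphs of each size.

The proof has two halves. In §3 we start from one invariant $\chi$ of six vectors in the plane. We show that every rational multilinear invariant is, up to a scalar, a contraction of copies of $\chi$, with no additions. The two-dimensional space of invariants of four vectors serves as a Boolean variable. In §4 we show that a complete subgraph of the right size contributes $\Theta$ times a tensor independent of $f$. This produces $\chi$ inside a $d$-regular graph, and the Plücker relation then removes multiple edges.

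**1.3. Earlier work and related questions.** The closest hardness result we know is due to Bläser, Dörfler and Ikenmeyer [BDI, Thm. 8.1]. For $d\ge8$, they show that it is NP-hard to decide whether the polynomial given by a two-row tableau vanishes *at a given form* of Waring rank three. Identical vanishing is a different matter. For example, a regular graph with all edges doubled has $U_\Gamma\ne0$, although its value at a sum of three real powers detects 3-colourability.

Bürgisser and Ikenmeyer [BI, §4.5] ask for the complexity of identical vanishing in the parallel setting of tensors. Alexandersson and Shapiro [AS] ask for which graphs $S_\Gamma$ is nonnegative, or a sum of squares. In §5 we show that the first problem is $\mathsf{C_=P}$-complete and the other two are $\mathsf{PP}$-hard.

Several ingredients come from elsewhere.

- Ikenmeyer, Pak and Panova [IPP] used $\mathsf{C_=P}$-completeness to rule out combinatorial descriptions, for characters of $\mathfrak S_n$.
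- From the proof of Kempe's theorem by Howard, Millson, Snowden and Vakil [HMSV] we take two devices: splitting vertices to reduce to matchings, and using the Plücker relation to trade edges inside two parts of a graph for edges between them.
- The tensor $\chi$ is Penrose's trivalent vertex [P].
- Storing a bit in the invariants of four spins is familiar in quantum computation [BKLW]. The computational universality of singlet/triplet measurements [FHS, RV] is an approximate relative of Theorem 3.1; here we need exact identities.
- The Boolean manipulations in §3.5 are of a kind that is standard in counting complexity.

Our graphs are very special, which suggests two questions.

**Question.** For fixed $d\ge4$, is $S_\Gamma\neq0$ for almost all $d$-regular graphs?

**Question.** Does Theorem 1.2 have an analogue for forms in three or more variables?

## 2. Graphs with ports as a graphical algebra

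Let $V=\mathbb Q^2$. We write vectors as $v=(\xi_v,\eta_v)$ and put $[uv]=\eta_u\xi_v-\xi_u\eta_v$. The symbol $\doteq$ means equality up to a nonzero rational factor.

We use three classical facts.

- *The First Fundamental Theorem* [KR, §3]. The invariants of degree $n$ of $f$ are spanned by the $U_\Gamma$, for $\Gamma$ a $d$-regular graph on $n$ vertices.
- *Sylvester's theorem* [KR, §5]. A general complex binary form of degree $2k+1$ is a sum of $k+1$ powers of linear forms.
- *Schur–Weyl duality.* The $SL_2$-endomorphisms of $V^{\otimes m}$ are spanned by the permutations of the factors.

**2.1.** *Fragments.* A *fragment* is a directed graph with two kinds of nodes: *vertices*, of valence $d$, and ordered *ports*, of valence $1$. Loops and multiple edges are allowed, and the fragment is *simple* if there are none.

Regard each node as a variable vector, and form the product of the brackets $[uv]$ over all edges $u\to v$. At each vertex apply the linear map
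$$L:\ \xi^{d-j}\eta^j\longmapsto a_j .$$
The result is the *value* $U_\Gamma$, a multilinear form in the ports with coefficients in $\mathbb Q[a_0,\dots,a_d]$. When there are no ports this agrees with §1. Values multiply under disjoint union.

Identify a vector $l$ with the linear form $\xi_lY+\eta_lZ$. Then
$$f=\sum_i l_i^d\quad\Longrightarrow\quad L(P)=\sum_iP(l_i).\tag{1}$$

**2.2.** *Gluing.* To *contract* two ports $p,q$ of a multilinear form is to apply
$$\Omega_{pq}=\partial_{\eta_p}\partial_{\xi_q}-\partial_{\xi_p}\partial_{\eta_q}.$$
One checks that
$$\Omega_{pq}\big([up][vq]\big)=[uv],\qquad \Omega_{pq}[pq]=2.\tag{2}$$
To *glue* two ports of a fragment is to delete them and merge their edges. If they are the ends of one edge, that edge is deleted. By (2), gluing contracts the value, up to a factor $\pm1$ or $\pm\frac12$.

**2.3.** *Switching.* The Plücker relation is
$$[uv][u'v']=[uu'][vv']-[uv'][vu'].\tag{3}$$
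To *switch* the edges $uv$ and $u'v'$ is to replace them by one of the two pairs of edges on the right. Applying (3) repeatedly gives the following principle.

*If a fragment has nonzero value, and disjoint pairs of its edges are given, then all these pairs can be switched in such a way that the value remains nonzero.*

**2.4.** *Tensors and operators.* A *tensor* will mean an $SL_2$-invariant multilinear form with rational coefficients. Let $\mathcal I_m$ be the space of tensors with $m$ ports. Then $\mathcal I_m=0$ for $m$ odd, and $\mathcal I_2$ is spanned by the bracket.

Contracting two elements of $\mathcal I_m$ port by port gives a bilinear pairing. On linear forms, $\Omega$ is the dot product of coefficients after one form is rotated by a quarter turn. This rotation lies in $SL_2$, so it fixes every tensor. Hence *the pairing on $\mathcal I_m$ is the dot product of coefficients, and is positive definite.*

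We identify an $SL_2$-endomorphism $A$ of $V^{\otimes m}$ with the tensor
$$\big\langle p_1\otimes\dots\otimes p_m,\ A(q_1\otimes\dots\otimes q_m)\big\rangle,\qquad\text{where }\ \Big\langle \bigotimes p_i,\bigotimes q_i\Big\rangle=\prod[p_iq_i].$$
Every element of $\mathcal I_{2m}$ arises this way. Permutations become products of brackets. Compositions and partial traces become contractions, up to sign.

Let $s$ be the exchange of the two factors of $V\otimes V$. The three perfect matchings of four ports are
$$1=[p_1q_1][p_2q_2],\qquad s=[p_1q_2][p_2q_1],\qquad 1-s=[p_1p_2][q_1q_2].\tag{4}$$
Let $\rho$ be the linear map on $\mathcal I_4$ that exchanges the ports $p_2$ and $q_2$. By (4),
$$\rho(1)=-1,\qquad\rho(s)=s-1.\tag{5}$$

**2.5. Verification of the Main Theorem for small valence.** Let $\Gamma$ be a connected $d$-regular graph with $e$ edges. By (1), $U_\Gamma(l_0^d+l_1^d)$ is a sum over assignments of $l_0$ or $l_1$ to the vertices. Only proper colourings contribute. The sum is therefore zero unless $\Gamma$ is bipartite, in which case
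$$U_\Gamma(l_0^d+l_1^d)=\pm\big(1+(-1)^e\big)[l_0l_1]^e.\tag{6}$$
For $1\le d\le3$ a general complex form is a sum of two $d$th powers. This proves part (a). ∎

**2.6. The upper bound.** Let $\Gamma$ be any graph. The terms in the expansion of $X_\Gamma$ correspond to choices $o$ of one end of each edge. Let $\varepsilon(o)=\pm1$ be the sign of the term, and $\lambda(o)$ the multiset of its exponents. Then $S_\Gamma=0$ exactly when
$$\sum_{\lambda}\Big(\sum_{\lambda(o)=\lambda}\varepsilon(o)\Big)^2=\sum_{\lambda(o)=\lambda(o')}\varepsilon(o)\varepsilon(o')$$
is zero. The right side is $N(g)$ for the circuit $g(y_1,o,o')$ that tests whether $\lambda(o)=\lambda(o')$ and $\varepsilon(o)\varepsilon(o')=(-1)^{y_1}$. So the vanishing problem lies in $\mathsf{C_=P}$.

## 3. An analysis of the networks built from one tensor

The form $f$ plays no role in this section. Let $\gamma$ be a cyclic permutation of the factors of $V^{\otimes3}$, chosen so that
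$$\chi:=\gamma-\gamma^{-1}=[p_1q_2][p_2q_3][p_3q_1]-[p_1q_3][p_2q_1][p_3q_2].\tag{7}$$
A *network* is a product of copies of $\chi$ and of brackets, in disjoint sets of ports, with some pairs of ports contracted. A tensor $T$ is *constructible* if $T\doteq$ the value of a network.

Constructible tensors are closed under reordering ports, tensor product, contraction, composition and partial trace. Permutation operators are constructible. The point of the following theorem is that sums are too.

**3.1.** *Theorem. —*

*(a) Every tensor is constructible.*

*(b) From a Boolean circuit $g$ one can compute, in polynomial time, a constant $c\in\mathbb Q^\times$ and a network without ports whose value is $c\,N(g)$.*

We prove this in §§3.2–3.6.

**3.2.** *Three operators on $V\otimes V$.* We show that $2-s$, $2+s$ and $3-s$ are constructible.

Let $s$ act on the first two factors of $V^{\otimes3}$, and let $\operatorname{tr}_3$ be the trace over the third. We have
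$$\operatorname{tr}_3\gamma^{\pm1}=s,\qquad \operatorname{tr}_31=2,\qquad \chi^2=\gamma+\gamma^{-1}-2,\qquad s\chi=-\chi s.$$
It follows that $\operatorname{tr}_3\chi^2=-2(2-s)$, and then that
$$\operatorname{tr}_3\big(\chi(2-s)^2\chi\big)=(2+s)^2\operatorname{tr}_3\chi^2=-6(2+s).$$
Finally $\rho(2+s)=s-3$ by (5).

**3.3.** *Lemma. — The equivariant projection $\Pi$ of $V^{\otimes4}$ onto its $SL_2$-invariants is constructible.*

*Proof.* Let $\chi$ act on the first three factors, and let $s_{ij}$ exchange factors $i$ and $j$. Put
$$R=1-3s_{34}=-s_{34}(3-s_{34}),\qquad K=\chi R.$$
Both are constructible. We compute $K$ on the Schur–Weyl decomposition
$$V^{\otimes4}=\operatorname{Sym}^4V\ \oplus\ (\operatorname{Sym}^2V\otimes W)\ \oplus\ (V^{\otimes4})^{SL_2},$$
where $\mathfrak S_4$ permutes the coordinates of $W=\{x\in\mathbb Q^4:\sum x_i=0\}$.

On the first summand, $\chi=0$.

The space $W$ has the basis
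$$w_1=(1,-1,0,0),\qquad w_2=(1,1,-2,0),\qquad w_3=(1,1,1,-3).$$
Up to a common sign, $\chi$ sends these to $w_2$, $-3w_1$ and $0$. Also $Rw_1=-2w_1$ and $Rw_2=-2w_3$. So $K$ maps $W$ into $\langle w_1,w_2\rangle$, maps $w_1$ into $\langle w_2\rangle$, and kills $w_2$. Hence $K^3=0$ on $W$.

The last summand is the two-dimensional irreducible representation of $\mathfrak S_4$. There $s_{34}=s_{12}$ and $\gamma+\gamma^{-1}=-1$, so
$$K^2=\chi^2(1+3s_{12})(1-3s_{12})=(-3)(-8)=24.$$

Altogether $K^4=576\,\Pi$. ∎

**3.4.** *Functions of Boolean variables.* The algebra $\mathcal I_4$ of invariant operators on $V\otimes V$ has the basis of orthogonal idempotents
$$e_0=\tfrac12(1-s),\qquad e_1=\tfrac12(1+s),$$
with traces $1$ and $3$. To a function $\phi:\{0,1\}^m\to\mathbb Q$ we attach
$$T_\phi=\sum_x\phi(x)\,e_{x_1}\otimes\dots\otimes e_{x_m}\ \in\ \mathcal I_4^{\otimes m},$$
an operator on $(V\otimes V)^{\otimes m}$. We call $\phi$ constructible if $T_\phi$ is.

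The operators $s$, $2+s$, $2-s$ and $3-s$ show that the one-variable functions
$$(-1)^x,\qquad 3^x,\qquad 3^{-x},\qquad 2^{-x}\tag{8}$$
are constructible. Constructible functions are closed under the following operations.

- *Permuting variables, and adding a dummy variable.* For the latter, tensor with $1=e_0+e_1$.
- *Products,* because $T_\phi T_\psi=T_{\phi\psi}$.
- *Summing over a variable.* The trace over the last copy of $V\otimes V$ gives $\phi(x,0)+3\phi(x,1)$. Multiplying first by $3^{-x_m}$ removes the weight.

**3.5.** *Proposition. — Every function $\{0,1\}^m\to\mathbb Q$ is constructible, and Theorem 3.1(b) holds.*

*Proof. Step 1: equality.* The tensor $\Pi$ has two groups of four ports, and is invariant in each group separately. It thus lies in $\mathcal I_4\otimes\mathcal I_4$. Contracting one group with any $T\in\mathcal I_4$ returns $T$, so $\Pi$ is the tensor dual to the pairing of §2.4.

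Up to signs and order, the coefficients of an operator are its matrix entries. So $e_0$ and $e_1$ are orthogonal for this pairing, with square norms $1$ and $3$. Therefore
$$\Pi=e_0\otimes e_0+\tfrac13\,e_1\otimes e_1 .$$
Multiplying the corresponding function by $3^x$ shows that $e_0\otimes e_0+e_1\otimes e_1$ is constructible.

*Step 2: an interaction between two variables.* Apply $\rho$ to the second factor of this tensor. By (5),
$$2\rho(e_0)=e_0-e_1,\qquad 2\rho(e_1)=-3e_0-e_1.$$
We obtain the function with values $1,-1,-3,-1$ at $(x,y)=(0,0),(0,1),(1,0),(1,1)$. Multiplying by $(-3)^{-x}(-1)^y$ gives
$$G(x,y)=(-1/3)^{xy}.$$

*Step 3: disjunction.* By (8), the function
$$(3/2)^{x+y}\sum_{z}(-1)^zG(z,x)G(z,y)=(3/2)^{x+y}\big(1-(-1/3)^{x+y}\big)$$
is constructible. Its values for $x+y=0,1,2$ are $0,2,2$. So $x\vee y$ is constructible.

*Step 4: all Boolean functions.* We have
$$\sum_z(-1)^z\prod_{i=1}^m(z\vee x_i)=x_1\cdots x_m-1,$$
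so $1-x_1\cdots x_m$ is constructible. So is $(x\vee y)(1-xy)$, the indicator of $x\ne y$. Multiplying by this indicator and summing allows us to negate any variable. We thus obtain the indicator of the complement of any point of $\{0,1\}^m$. Every $\{0,1\}$-valued function is a product of these.

*Step 5: conclusion.* Every integer-valued function has the form $\sum_y(-1)^{y_1}g(x,y)$ for some Boolean function $g$. Clearing denominators, we get the first assertion.

Now let $g$ be a circuit, with gates of fan-in at most two. Take a variable for each input and each gate. Multiply together $(-1)^{y_1}$, the output variable, and for each gate the indicator that its variable has the correct value. The sum of this product over all variables is $N(g)$.

Each factor involves at most three variables. So each multiplication and each summation uses a network from a fixed finite list, and contributes a fixed nonzero constant. This gives the network and the constant $c$ in polynomial time. ∎

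**3.6.** *Proof of Theorem 3.1(a).* Choose transpositions $\tau_1,\dots,\tau_M$ in $\mathfrak S_m$ such that every permutation is the product of a subsequence. For example, repeat the list of all transpositions $m$ times. Define a linear map
$$\mu:\mathcal I_4^{\otimes M}\to\mathcal I_{2m},\qquad A_1\otimes\dots\otimes A_M\longmapsto A_1^{(\tau_1)}\cdots A_M^{(\tau_M)},$$
where $A^{(\tau)}$ is $A$ acting on the two factors of $V^{\otimes m}$ exchanged by $\tau$.

Taking each $A_j$ to be $1$ or $s$, we see that the image contains all permutations. So $\mu$ is surjective by Schur–Weyl duality.

Up to sign, $\mu$ consists of adjoining brackets and contracting ports, so it preserves constructibility. Every element of its domain is constructible by Proposition 3.5. ∎

## 4. Proof of Main Theorem

Fix $d\ge4$, and let $k=\lfloor d/2\rfloor\ge2$. We must realize networks inside $d$-regular graphs. Odd valence needs one preliminary step.

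**4.1.** *Lemma. — If $d$ is odd, there is a connected simple fragment $\Lambda$ with one port and nonzero value.*

*Proof.* We first allow multiple edges. Take a vertex $v$ joined to the port $p$, and $k$ pairs of further vertices. In each pair $\{u,w\}$, join $u$ to $w$ by $2k$ edges, and join each of them to $v$ once. The value is
$$L_v\big([vp]\,Q(v)^k\big),\qquad\text{where }\ Q(v)=L_uL_w\big([uw]^{2k}[uv][wv]\big).$$

Specialize to $a_0=a_d=1$ and $a_k=t$, with the other $a_j$ zero. The monomials $a_ia_j$ in $Q$ satisfy $2k\le i+j\le2k+2$. A term linear in $t$ would need $i+j=k$ or $3k+1$, which is impossible for $k\ge2$. By (1), then, $Q=-2\xi_v\eta_v+O(t^2)$. The value is
$$-(-2)^k\,t\,\eta_p+O(t^2)\neq0 .$$

Now let $\Xi$ be $K_{d+1,d+1}$ with a perfect matching removed. It is simple, $d$-regular and bipartite, and stays connected when an edge is deleted. It has an even number $d(d+1)$ of edges, so $U_\Xi\ne0$ by (6).

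For each edge of our fragment that joins two vertices, add a disjoint copy of $\Xi$, and pair that edge with an edge of the copy. Switch all these pairs as in §2.3. The result is connected and simple, and has nonzero value. ∎

**4.2.** *Blocks.* The *block* $B$ is the complete graph on vertices $v_0,\dots,v_k$, with $k$ ports attached to each $v_i$. If $d$ is odd, we also take one copy of $\Lambda$ for each $i$, and identify its port with $v_i$. Thus $B$ is a connected simple fragment.

For a form $P$ of degree $2k$ in $\xi,\eta$, put $L'(P)=L(P)$ if $d$ is even, and $L'(P)=L(P\,U_\Lambda)$ if $d$ is odd. Define
$$\Theta=\det\big(L'(\xi^{2k-i-j}\eta^{i+j})\big)_{0\le i,j\le k}.$$
Let $P_i(v)=\prod_p[vp]$, the product being over the $k$ ports at $v_i$. Let $D$ be the determinant of the matrix of coefficients of $P_0,\dots,P_k$. This is a nonzero tensor, symmetric in the ports at each $v_i$, and it does not involve $f$.

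**4.3.** *Lemma. — We have $U_B=\pm\,\Theta D$, and $\Theta$ is a nonzero invariant.*

*Proof.* The first assertion is Heine's classical computation with Hankel determinants. The edges of the complete graph contribute the Vandermonde determinant $\pm\det(\xi_{v_i}^{k-j}\eta_{v_i}^j)$. Its $i$th row involves only $v_i$, so we may apply $L'$ row by row:
$$U_B=\pm\det\big(L'(P_i\,\xi^{k-j}\eta^j)\big)_{i,j}=\pm\, D\,\Theta .$$
As $U_B$ is equivariant and $D$ is a nonzero invariant tensor, $\Theta$ is an invariant.

For $d$ even, $\Theta$ is the catalecticant, which is nonzero. For $d$ odd, put $f=l_0^d+\dots+l_k^d$ with the $l_i$ indeterminate. By (1),
$$\Theta=\prod_{i}U_\Lambda(l_i)\prod_{i<j}[l_il_j]^2 .$$
The linear form $U_\Lambda$ is nonzero for this $f$, by Sylvester's theorem. Its coefficients are symmetric in $l_0,\dots,l_k$. So if one factor $U_\Lambda(l_i)$ vanished identically, all of them would. But a nonzero linear form cannot vanish at two independent vectors. ∎

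A *block fragment* is obtained by gluing ports in a disjoint union of blocks and single edges. Its value is a power of $\Theta$ times a tensor. We say that it *realizes* the tensor $T$ if its value is $\doteq\Theta^rT$ for some $r$. Since blocks are connected, each component of a block fragment is a block fragment.

**4.4.** *Proposition. — Some block fragment realizes $\chi$. Consequently every tensor is realized by a block fragment.*

*Proof.* Glue two blocks along their corresponding ports at $v_1,\dots,v_k$. The resulting operator on $V^{\otimes k}$ is symmetric in each of its two groups of ports. By Schur's lemma it is a multiple of the projection onto $\operatorname{Sym}^kV$. The multiple is nonzero: contracting the remaining ports gives the pairing of $D$ with itself, which is positive by §2.4.

Take the trace of this projection over $k-2$ factors. The result is an invariant operator on $V\otimes V$ with image in $\operatorname{Sym}^2V$ and trace $k+1$. It is thus $\doteq1+s$. By gluing on this fragment, we can symmetrize a realized tensor in any two ports.

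Now average the product of brackets $\gamma$ over the group generated by the three exchanges $p_i\leftrightarrow q_i$. By (7), performing all three exchanges takes $\gamma$ to $-\gamma^{-1}$. So $\gamma$ and $\chi/2$ have the same average. Each of the three partial traces of $\chi$ is zero, which says that $\chi$ is already symmetric in each pair $p_i,q_i$. The average is therefore $\chi/2$, and $\chi$ is realized.

The second assertion follows from Theorem 3.1(a), on replacing each copy of $\chi$ in a network by this fragment. ∎

Two more fragments are needed, to make our graphs simple and connected.

**4.5.** *The wire.* There is a connected simple block fragment that realizes $[pq]$ and has its two ports attached to different vertices.

To build it, glue two blocks along all $m=k(k+1)$ pairs of corresponding ports. The value is nonzero by §2.4. Take $m+1$ disjoint copies of this graph, indexed by $0,\dots,m$. In copy $i$, label the $m$ edges between the two blocks by the indices $j\ne i$. Pair edge $j$ of copy $i$ with edge $i$ of copy $j$, and switch all pairs as in §2.3.

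The result is a block fragment with no ports and nonzero value. Its only edges outside the blocks are two disjoint edges between each pair of copies, so it is simple.

Take one component, and cut an edge between two blocks to make two ports. The new value is a power of $\Theta$ times an element of $\mathcal I_2$. It is nonzero, since regluing gives a nonzero value. The fragment is still connected, since a block fragment with one port has value zero. This is the wire.

**4.6.** *The coupler.* There is a connected block fragment that realizes $[p_1q_1][p_2q_2]$.

By Proposition 4.4, some block fragment realizes $2-s$. None of its components has an odd number of ports. Nor can two components have two ports each, because $2-s$ is not a multiple of any matching in (4). So all four ports lie in one component, and we discard the others.

Do the same for $2+s$, and compose the two fragments. Since $(2-s)(2+s)=3$, this gives the coupler.

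**4.7.** *Cleaning up.* Let $\Gamma$ be any fragment. We modify it in three steps.

1. If it has no vertices, add a disjoint copy of the graph made of two blocks in §4.5.
2. While it is disconnected, cut one edge in each of two components. Glue the ends of the first to the ports $p_1,q_1$ of a new coupler, and the ends of the second to $p_2,q_2$.
3. Cut every edge of the resulting fragment, including loops and edges at ports, and insert a wire.

The new fragment is connected and simple, and its ports are attached to distinct, pairwise non-adjacent vertices. Its value is $c\,\Theta^rU_\Gamma$ with $c\ne0$. Both the fragment and $c$ can be computed in polynomial time.

**4.8. Proof of Main Theorem 1.1(b).** Membership in $\mathsf{C_=P}$ was shown in §2.6.

For hardness, let $g$ be a circuit. Build the network of Theorem 3.1(b), replace each copy of $\chi$ by the fixed fragment of Proposition 4.4, and clean up as in §4.7. In polynomial time we obtain a connected simple $d$-regular graph $\Gamma$ and a constant $c\neq0$ with
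$$U_\Gamma=c\,N(g)\,\Theta^r.\tag{9}$$
Since $\Theta\ne0$, we have $S_\Gamma=0$ if and only if $N(g)=0$. ∎

**4.9. Proof of Theorem 1.2.** Consider a rational linear combination $\sum t_iU_{\Gamma_i}$, where each fragment $\Gamma_i$ has $n$ vertices and $m$ ports.

Let $F$ be the fragment consisting of $n$ vertices, each with $d$ ports of its own. Splitting the vertices of $\Gamma_i$ gives a perfect matching $M_i$ on $nd+m$ ports, and $\Gamma_i$ is recovered by gluing $M_i$ to $F$. Hence $\sum t_iU_{\Gamma_i}$ is the contraction of $U_F$ with a tensor
$$T=\sum\pm\, t_iU_{M_i}\in\mathcal I_{nd+m}.$$
By Proposition 4.4, a block fragment realizes $T$. Glue it to $F$ and clean up. We obtain a single connected simple fragment with value
$$c\,\Theta^r\sum t_iU_{\Gamma_i},\qquad c\ne0.$$
The case $m=0$, together with the First Fundamental Theorem, gives the first assertion.

For the second, note that $\Omega_{12}\Omega_{34}$ and $\Omega_{13}\Omega_{24}$ are independent linear functionals on $\mathcal I_4$. Indeed, up to sign they are the pairings with two different matchings. Let $A,A'$ be the dual basis, and apply the construction with $m=4$ to $IA+I'A'$.

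Glue the four ports in the two corresponding ways, orienting the new edges suitably. The resulting graphs are connected and simple by §4.7. Their values are $c\,\Theta^rI$ and $c\,\Theta^rI'$. ∎

## 5. Two applications

**5.1.** *Obstruction designs.* An *obstruction design* [BI, §4.2] is a finite set $H$ with three partitions, into *1-slices*, *2-slices* and *3-slices*, such that no two points share slices of all three kinds. It defines a polynomial in the entries of a three-dimensional array $w$:
$$f_H(w)=\sum_{\pi_1,\pi_2,\pi_3}\operatorname{sgn}(\pi_1)\operatorname{sgn}(\pi_2)\operatorname{sgn}(\pi_3)\prod_{h\in H}w_{\pi_1(h),\pi_2(h),\pi_3(h)} .$$
Here $\pi_j$ maps each $j$-slice $E$ bijectively to $\{1,\dots,|E|\}$. Its sign is the product of the signs of these bijections, for a fixed ordering of $H$. The $f_H$ span the spaces of highest weight vectors whose dimensions are the Kronecker coefficients.

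**5.2.** *Theorem. — Deciding whether $f_H=0$ is $\mathsf{C_=P}$-complete. This remains true when all 1-slices and 2-slices have two points and all 3-slices have three.*

*Proof.* Membership follows as in §2.6, by summing the squares of the coefficients of $f_H$.

For slices of the stated sizes, regard $w$ as three bilinear forms $w_1,w_2,w_3$ on $V$. Give each point $h$ two ports $p_h,q_h$. Up to sign, $f_H(w)$ is computed by placing the form
$$\det\big(w_i(p_{h_j},q_{h_j})\big)_{i,j}$$
on each 3-slice $\{h_1,h_2,h_3\}$, and then contracting the $p$-ports along 1-slices and the $q$-ports along 2-slices.

Let $w^0$ be a basis of the symmetric bilinear forms. For $w=w^0$ this determinant is $\doteq\chi$. Indeed both are nonzero, symmetric within each pair of ports, and alternating in the three pairs, so both span $\bigwedge^3\operatorname{Sym}^2V^*$.

A general three-dimensional space of $2\times2$ matrices is the annihilator of an invertible matrix. So the orbit of $w^0$ under $GL_2\times GL_2\times GL_3$ is dense. This group multiplies $f_H$ by a character, and therefore $f_H=0$ if and only if $f_H(w^0)=0$.

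Now take the network of Theorem 3.1(b). By (2) we may eliminate its brackets, so that it consists of copies of $\chi$ with their ports contracted in pairs. We must arrange that $p$-ports meet only $p$-ports, and $q$-ports only $q$-ports. From (2) and (7),
$$\Omega_{p_2p_3}\Omega_{q_1q_2}\,\chi=-3\,[p_1q_3].$$
Call this network an *adapter*. In every contraction of the original network, insert one adapter if the two ports are of different types, and two adapters if they are of the same type. This can be done so that all contractions join ports of the same type. The value changes by a nonzero factor.

Take as points the pairs $(p_i,q_i)$ in all copies of $\chi$. The copies are the 3-slices, and the contractions give the 1-slices and 2-slices. Two points of an original copy share no 1-slice. No two points of an adapter share both a 1-slice and a 2-slice. So we have an obstruction design $H$, and $f_H(w^0)\doteq N(g)$. ∎

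**5.3.** *Theorem. — Fix an even $d\ge4$. For connected simple $d$-regular directed graphs $\Gamma$, it is $\mathsf{PP}$-hard to decide whether $S_\Gamma$ is nonnegative on $\mathbb R^n$. It is also $\mathsf{PP}$-hard to decide whether $S_\Gamma$ is a sum of squares.*

*Proof.* Take $\Gamma$ as in (9). Reversing one edge if necessary, we may assume $c>0$.

Let $\Delta$ consist of $r$ disjoint copies of $K_{k+1}$, with each edge replaced by two edges of the same direction. Then $X_\Delta$ is a square, so $S_\Delta$ is a nonzero sum of squares. Expanding the squared Vandermonde determinants gives $U_\Delta=((k+1)!\,\Theta)^r$. By Hermite reciprocity,
$$S_\Gamma=c\,\big((k+1)!\big)^{-r}N(g)\,S_\Delta .$$
This is a sum of squares if $N(g)\ge0$, and takes negative values otherwise. ∎
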